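\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Arithmetic Symplectic Hypergeometric Groups]{An Elementary Proof of the Arithmeticity of Certain Symplectic Hypergeometric Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Singh and Venkataramana proved that a symplectic hypergeometric group is arithmetic if the difference of its two defining polynomials has leading coefficient at most two in absolute value. We give a short proof that uses only linear algebra and the Euclidean algorithm.
\end{abstract}
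\maketitle

\section{Introduction}

This article is about the monodromy of the hypergeometric equation
\[
\Big(\prod_{j=1}^n(\theta+\beta_j-1)-z\prod_{j=1}^n(\theta+\alpha_j)\Big)u=0,\qquad \theta=z\frac{d}{dz}.
\]
Put $f=\prod_j(X-e^{2\pi i\alpha_j})$ and $g=\prod_j(X-e^{2\pi i\beta_j})$, and suppose that these polynomials are coprime. Levelt showed (see \cite{BH}) that, in a suitable basis, the monodromy group is the group $\Gamma$ generated by the companion matrices $A$ of $f$ and $B$ of $g$. One calls $\Gamma$ the \emph{hypergeometric group} of the pair $f,g$.

We take $f,g\in\Z[X]$ to be \emph{reciprocal}, meaning that $X^nf(1/X)=f(X)$ and $X^ng(1/X)=g(X)$. Thus $f(0)=g(0)=1$. We also take them to be a \emph{primitive pair}: for no $d\geq2$ are both of them polynomials in $X^d$. The group $\Gamma$ then preserves a non-degenerate symplectic form $\Omega$ on $\Q^n$ (see \cite{BH}, or Remark \ref{form} for a direct construction). It is called \emph{arithmetic} if its index in $\Sp_\Omega(\Z)$ is finite. The question of when this happens is discussed in \cite{S}. It does not always happen \cite{BT}. Our aim is a simple proof of the following theorem.

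\begin{theorem}[Singh and Venkataramana {\cite[Theorem 1.1]{SV}}]\label{main}
Let $f,g\in\Z[X]$ be coprime, monic, reciprocal polynomials of degree $n$ forming a primitive pair. If the leading coefficient $c$ of $h=f-g$ satisfies $|c|\leq2$, then $\Gamma$ has finite index in $\Sp_\Omega(\Z)$.
\end{theorem}

The proof in \cite{SV} passes through a criterion involving three transvections \cite[Theorem 1.2]{SV}. That criterion rests on a theorem of Venkataramana \cite[Theorem 3.5]{Ve} about Zariski dense groups meeting the two highest root groups, which belongs to the theory of unipotent generation that grew out of the congruence subgroup problem \cite{BMS,T}. To apply it one also needs the Zariski density of $\Gamma$, proved in \cite{BH}. The later criteria \cite[Proposition 1]{BDSS} and \cite[Lemma 1]{BDN} are deduced from the three-transvection criterion, and so depend on the same results.

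We use none of these results. The hypothesis $|c|\leq2$ provides a subgroup of finite index in the group $\SL_2(\Z)$ of a plane. We use this subgroup twice: first to produce unipotent elements, and then as the end point of a Euclidean reduction. The second use is what replaces \cite{Ve}.

Write $\ip{x}{y}=\Omega(x,y)$. For vectors $x,y$ with $\ip xy=0$, and for $t\in\Q$, define the \emph{transvection} $T_x^t$ and the \emph{Eichler transformation} $E(x,y)$ by
\[
T_x^t\,z=z+t\ip zx x,\qquad E(x,y)\,z=z+\ip zx y+\ip zy x .
\]
Both are symplectic. Theorem \ref{main} will follow from the next statement.

\begin{theorem}\label{criterion}
Let $\Omega$ be a non-degenerate symplectic form on $V=\Q^n$, and let $\Gamma$ be any subgroup of $\Sp_\Omega(\Z)$. Let $u,w\in V$ satisfy $\ip uw=1$, put $P=\Q u+\Q w$ and $P_\Z=\Z u+\Z w$, and let $\SL(P_\Z)$ act on $V=P\oplus P^\perp$ by the identity on $P^\perp$. Suppose that
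\begin{enumerate}
\item[(i)] $\Gamma$ contains a subgroup $H$ of finite index in $\SL(P_\Z)$;
\item[(ii)] $V$ is spanned by the vectors $x\notin P^\perp$ such that $T_x^t\in\Gamma$ for some $t\neq0$.
\end{enumerate}
Then $\Gamma$ has finite index in $\Sp_\Omega(\Z)$.
\end{theorem}

Section \ref{example} illustrates the method and is not needed afterwards. We prove Theorem \ref{criterion} in Section \ref{criterionproof} and deduce Theorem \ref{main} in Section \ref{mainproof}. Section \ref{remarks} contains three complements.

\begin{remark}
From \cite{SV} we keep the choice of the plane $P$, the $2\times2$ matrices acting on it, and the idea of cancelling a power of a third transvection against an element of $H$. We do not reprove the three-transvection criterion, which does not assume (i). Lemmas \ref{orbit}(c) and \ref{span} are a direct version of the link between primitivity and irreducibility of the reflection subgroup in \cite[Theorem 5.3]{BH}.
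\end{remark}

\begin{remark}
The earlier result closest in spirit to Theorem \ref{criterion} is Janssen's theorem on skew-symmetric vanishing lattices \cite[Theorem 2.5]{Jan}. It requires two vanishing cycles with product $1$, and its relation to Theorem \ref{main} is discussed in \cite{SV}. The moves in Lemma \ref{reduction} are modelled on the classical proof of Eichler's criterion for primitive vectors (\cite[Satz 10.4]{E}, \cite[Proposition 3.3]{GHS}), a symplectic version of which is given by Ma \cite{Ma}. We claim no novelty for these moves. Eichler transformations and hyperbolic summands also appear in an arithmeticity criterion of Looijenga \cite[Section 4]{Lo}.
\end{remark}

\section{An Illustrative Example with $n=4$}\label{example}

Take $f=(X-1)^4$ and $g=(X^2-X+1)^2$, so that $c=-2$. In the notation of Section \ref{mainproof}, the group $\Gamma$ contains the transvections $C_i=T_{v_i}^{-2}$, where
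\[
\ip{v_{i+1}}{v_i}=1,\qquad \ip{v_{i+2}}{v_i}=\tfrac52 .
\]
Let $P$ be the span of $v_0,v_1$, and let $H$ be the group generated by $C_0,C_1$. Then $v_2=p+e$ with $p=\frac52v_1-v_0$ and $e\in P^\perp$. The element $s=C_1^{-1}C_0$ of $H$ sends $v_1$ to $2p$, and so
\[
R=sC_1s^{-1}C_2^{-4}=T_p^{-8}\,T_{p+e}^{8}=E(8p,e)\,T_e^8 .
\]
Putting $R_i=C_iRC_i^{-1}$, we find
\[
R_0R^{-2}R_0=E(-80v_0,e),\qquad R_1R^{-2}R_1=E(-32v_1,e).
\]
Starting from $v_{-1}$ instead of $v_2$ gives similar elements for a second vector $e'$ of $P^\perp$. Lemmas \ref{double} and \ref{reduction} show that these four Eichler transformations, together with $H$, generate a subgroup of finite index in $\Sp_\Omega(\Z)$.

\section{Proof of Theorem \ref{criterion}}\label{criterionproof}

\subsection{Eichler transformations in $\Gamma$}

We have $E(x,y)=E(y,x)$ and $E(tx,y)=E(x,ty)$. Conjugation by a symplectic map $\sigma$ takes $T_x^t$ to $T_{\sigma x}^t$ and $E(x,y)$ to $E(\sigma x,\sigma y)$. In particular $T_y^t$ commutes with $E(x,y)$. For $x,x'$ orthogonal to $y$, multiplying out gives
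\begin{align}
T_{x+y}^t&=T_x^t\,E(tx,y)\,T_y^t,\label{split}\\
E(x,y)\,E(x',y)&=E(x+x',y)\,T_y^{\ip{x'}{x}}.\label{product}
\end{align}
By \eqref{product}, $E(x,y)^k=E(kx,y)$ for $k\in\Z$. In a symmetric product the powers of $T_y$ cancel:
\begin{equation}\label{symmetric}
E(x,y)\,E(x',y)\,E(x,y)=E(2x+x',y).
\end{equation}

\begin{lemma}\label{double}
If $E(x_1,y),\dots,E(x_r,y)$ lie in $\Gamma$, then so does $E(x,y)$ for every $x\in2\Z x_1+\dots+2\Z x_r$.
\end{lemma}

\begin{proof}
The set of $x\in y^\perp$ with $E(x,y)\in\Gamma$ contains $0$. By \eqref{symmetric} it is stable under translation by $\pm2x_i$.
\end{proof}

\begin{lemma}\label{eichler}
There is a lattice $M$ of full rank in $P^\perp$, with $\ip MM\subset\Z$, such that $E(q,m)\in\Gamma$ for all $q\in P_\Z$ and $m\in M$.
\end{lemma}

\begin{proof}
Note first that, by (i), for each $q\in P$ we have $T_q^t\in H$ whenever the integer $t$ is sufficiently divisible.

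Let $x$ be a vector as in (ii), and write $x=p+e$ with $0\neq p\in P$ and $e\in P^\perp$. Choose $t\neq0$ with $T_x^t\in\Gamma$ and $T_p^t\in H$. By \eqref{split}, $\Gamma$ contains
\[
R=T_p^{-t}\,T_x^t=E(tp,e)\,T_e^t .
\]
For $\sigma\in H$ it also contains $R_\sigma=\sigma R\sigma^{-1}=E(t\sigma p,e)\,T_e^t$. Hence, by \eqref{symmetric}, it contains
\[
R_\sigma R^{-2}R_\sigma=E\big(2t(\sigma p-p),\,e\big).
\]
If $q\in P$ is not orthogonal to $p$, and $\sigma=T_q^s\in H$ with $s\neq0$, then $\sigma p-p$ is a non-zero multiple of $q$. Apply this to two linearly independent such vectors $q$. Lemma \ref{double} then gives an integer $N\geq1$ such that
\[
E(q,Ne)=E(Nq,e)\in\Gamma\qquad\text{for all }q\in P_\Z .
\]

By (ii), the vectors $e$ arising in this way include a basis $e_1,\dots,e_r$ of $P^\perp$. Take one $N$ that serves for all the $e_j$. Lemma \ref{double}, now with $y=q$, shows that $E(q,m)\in\Gamma$ for all $q\in P_\Z$ and all $m\in\sum_j2N\Z e_j$. A suitable multiple of this lattice is the required $M$.
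\end{proof}

\subsection{Reduction to the plane}

Put $L=P_\Z\oplus M$. The form is integral on $L$, so $L$ is a subgroup of finite index in $L^*=\{z\in V:\ip zL\subset\Z\}$. Let $S$ be the group of symplectic maps that preserve $L$ and act trivially on $L^*/L$. Let $G\subset\Gamma$ be generated by the $E(q,m)$ with $q\in P_\Z$ and $m\in M$. The defining formula shows that $E(q,m)z-z\in L$ for $z\in L^*$. Hence $G\subset S$.

\begin{lemma}\label{reduction}
We have $S\subset G\cdot\SL(P_\Z)$.
\end{lemma}

\begin{proof}
Let $m_1,\dots,m_r$ be a basis of $M$, and let $y_1,\dots,y_r\in P^\perp$ be given by $\ip{y_i}{m_j}=\delta_{ij}$. These vectors lie in $L^*$. An element of $S$ fixing all the $y_i$ is the identity on $P^\perp$ and preserves $P\cap L=P_\Z$, so it belongs to $\SL(P_\Z)$. By induction it is therefore enough to prove the following: if $\sigma\in S$ fixes $y_1,\dots,y_{i-1}$, then $\gamma\sigma$ fixes $y_1,\dots,y_i$ for some $\gamma\in G$.

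Put $M_i=\Z m_i+\dots+\Z m_r$. Then $L_i=P_\Z\oplus M_i$ consists of the vectors of $L$ orthogonal to $y_1,\dots,y_{i-1}$, so $\sigma L_i=L_i$. Let $x=\sigma y_i$. The difference $x-y_i$ lies in $L$, and it is orthogonal to each $y_j$ with $j<i$ because $\sigma$ fixes $y_j$. Thus
\[
x\in y_i+L_i,\qquad \ip{x}{L_i}=\ip{y_i}{L_i}=\Z .
\]
The maps $E(q,m)$ with $q\in P_\Z$ and $m\in M_i$ fix $y_1,\dots,y_{i-1}$. We use three of them to carry $x$ to $y_i$.

\smallskip
\emph{First move.} Choose a basis $u',w'$ of $P_\Z$ with $\ip{u'}{w'}=1$ such that the $P$-component of $x$ is $au'$, with $a\in\Z$. Write $\ip x{M_i}=d\Z$, and pick $m\in M_i$ with $\ip xm=d$. Then $a\Z+d\Z=\ip x{L_i}=\Z$. So
\[
x'=E(w',m)\,x=x+am+dw'
\]
has the form $y_i+p+m'$, where $m'\in M_i$ and the vector $p=au'+dw'$ is primitive in $P_\Z$.

\smallskip
\emph{Second move.} Pick $q\in P_\Z$ with $\ip pq=-1$. Then
\[
E(q,m')\,x'=x'-m'+\ip{x'}{m'}q=y_i+p'\qquad\text{with }p'\in P_\Z .
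\]

\emph{Third move.} Since $\ip{y_i}{m_i}=1$, we have $E(-p',m_i)(y_i+p')=y_i$.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}

By (i), $\SL(P_\Z)$ is a finite union of cosets $H\sigma_j$. Since $G$ and $H$ lie in $\Gamma$, Lemma \ref{reduction} gives $S\subset\bigcup_j\Gamma\sigma_j$. Hence $\Gamma\cap S$ has finite index in $S$. The group $S$ has finite index in the stabiliser of $L$ in $\Sp_\Omega(\Q)$, and the stabilisers of any two lattices in $V$ are commensurable. Therefore $\Gamma$ has finite index in $\Sp_\Omega(\Z)$. \qed

\section{Proof of Theorem \ref{main}}\label{mainproof}

\subsection{Preliminaries}

Identify $V=\Q^n$ with $\Q[X]/(f)$ by means of the basis $1,X,\dots,X^{n-1}$, and let $\ell(z)$ be the coefficient of $X^{n-1}$ in $z\in V$. Then $A$ is multiplication by $X$, and $Bz=Az+\ell(z)h$. With $v=h/X$, the element $C=A^{-1}B$ of $\Gamma$ is thus given by
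\[
Cz=z+\ell(z)v .
\]
Expanding $\ip{Cz}{CX^{n-1}}=\ip z{X^{n-1}}$ gives $\ip zv=\ell(z)\ip{X^{n-1}}{v}$. As $v\neq0$ and $\Omega$ is non-degenerate, we can rescale $\Omega$ so that
\[
\ip zv=\ell(z)/c\qquad\text{for all }z\in V.
\]
Then $C=T_v^c$, and hence $T_x^c\in\Gamma$ for every $x$ in the orbit $\Gamma v$.

Put $v_i=A^iv$ for $i\in\Z$, and expand at infinity:
\[
\frac hf=\sum_{j\geq1}a_jX^{-j}.
\]
The first non-zero coefficient is $a_k=c$, where $k=n-\deg h$.

\begin{lemma}\label{orbit}
\begin{enumerate}
\item[(a)] The vectors $v_i$ span $V$.
\item[(b)] $\ip{v_{i+j}}{v_i}=a_j/c$ for all $i\in\Z$ and $j\geq1$.
\item[(c)] The indices $j$ with $a_j\neq0$ have greatest common divisor $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The polynomial $v$ is prime to $f$, so it is a unit of $\Q[X]/(f)$.

(b) For a polynomial $\phi$, the number $\ell(\phi\bmod f)$ is the coefficient of $X^{-1}$ in the expansion of $\phi/f$ at infinity. Hence
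\[
\ip{v_{i+j}}{v_i}=\ip{v_j}{v}=\ell(X^{j-1}h\bmod f)/c=a_j/c .
\]

(c) Suppose that $d\geq2$ divides all these indices, and let $\zeta$ be a primitive $d$-th root of unity. Then $g/f=1-h/f$ is unchanged by $X\mapsto\zeta X$. This fraction is in lowest terms and $f(0)=1$, so $f(\zeta X)=f(X)$ and $g(\zeta X)=g(X)$. This contradicts primitivity.
\end{proof}

Set $u=v_k$ and $w=v_0$. By (b), $\ip uw=1$. Let $P$ be the plane spanned by $u$ and $w$.

\begin{lemma}\label{span}
The vectors of $\Gamma v$ outside $P^\perp$ span $V$.
\end{lemma}

\begin{proof}
Let $W$ be their span. It contains $v_0$. We claim that if $v_i\in W$ and $\ip{v_i}{v_j}\neq0$, then $v_j\in W$. This is clear if $v_j\notin P^\perp$. If $v_j\in P^\perp$, then $T_{v_j}^c\in\Gamma$ fixes $P$ pointwise. It therefore permutes the vectors of $\Gamma v$ outside $P^\perp$, and so preserves $W$. Hence $W$ contains $T_{v_j}^cv_i-v_i=c\ip{v_i}{v_j}v_j$, which proves the claim.

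By Lemma \ref{orbit}(b), the set $\{i:v_i\in W\}$ is thus stable under translation by $\pm j$ whenever $a_j\neq0$. By (c) it is all of $\Z$, and by (a) we get $W=V$.
\end{proof}

The last lemma is classical; we include its proof for completeness.

\begin{lemma}\label{plane}
The matrices $U=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $U'=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, together with $-1$, generate the group of all matrices in $\SL_2(\Z)$ congruent to $1$ modulo $2$. In particular $U$ and $U'$ generate a subgroup of finite index in $\SL_2(\Z)$.
\end{lemma}

\begin{proof}
The first column $(a,b)$ of such a matrix has $a$ odd and $b$ even. If $b\neq0$, then left multiplication by one of $U^{\pm1},U'^{\pm1}$ lowers $|a|+|b|$. When $b=0$, the matrix is a power of $U$ up to sign.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The group $\Gamma$ contains $T_u^c$ and $T_w^c$. Since $c$ divides $2$, it contains $T_u^{-2}$ and $T_w^2$. These maps are the identity on $P^\perp$, and in the basis $u,w$ of $P$ their matrices are $U$ and $U'$. So hypothesis (i) of Theorem \ref{criterion} holds by Lemma \ref{plane}. Hypothesis (ii) holds by Lemma \ref{span}. Hence $\Gamma$ has finite index in $\Sp_\Omega(\Z)$. \qed

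\section{Remarks}\label{remarks}

\begin{remark}\label{form}
The only fact quoted above is the existence of $\Omega$, which is needed to state Theorem \ref{main}. It too can be checked directly. For a Laurent polynomial $\phi$, the number $\ell(\phi\bmod f)$ is the sum of the residues of $\phi\,dX/f$ at the roots of $f$. So $\ell(X^jv)$ is the sum of the residues of $X^j(h/f)\,dX/X$ at these points. The substitution $X\mapsto1/X$ permutes the roots, fixes $h/f$, and changes the sign of $dX/X$. Hence $\ell(X^{-j}v)=-\ell(X^jv)$.

Let $x\mapsto\bar x$ be the involution of the ring $\Q[X]/(f)$ that inverts $X$. Since $v$ is a unit, the formula
\[
\Omega(xv,yv)=\ell(x\bar yv)/c
\]
defines a bilinear form on $V$. It is $A$-invariant, and it is alternating by the identity just proved. It is non-degenerate because $\ell$ vanishes on no non-zero ideal. Finally $\Omega(z,v)=\ell(z)/c$, so $C=T_v^c$ preserves $\Omega$, and therefore so does $B=AC$.
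\end{remark}

\begin{remark}
Drop the assumption $|c|\leq2$, and suppose instead that $c'=\ell(\gamma v)$ equals $\pm1$ or $\pm2$ for some $\gamma\in\Gamma$. Normalise $\Omega$ by $c'$ in place of $c$, and take $u=\gamma v$ and $w=v$. The same proof shows that $\Gamma$ is arithmetic. This recovers \cite[Remark 5.1]{SV} and \cite[Proposition 1]{BDSS}, without the hypothesis made in the latter that $v,\gamma v,\gamma^{-1}v$ be linearly independent.
\end{remark}

\begin{remark}
The argument also shows directly that the group $\Gamma$ of Theorem \ref{main} is a congruence subgroup. Choose $M$ with $\ip MM\subset4\Z$. Then $G$ preserves $4P_\Z\oplus M$ and acts trivially on $L/(4P_\Z\oplus M)=P_\Z/4P_\Z$. Let $N$ be a positive multiple of $4$ with $NL^*\subset L$, and let $\sigma$ be a symplectic automorphism of $L$ that is trivial on $L/NL$. Then $\sigma\in S$, so $\sigma=\gamma\sigma_0$ with $\gamma\in G$ and $\sigma_0\in\SL(P_\Z)$, and necessarily $\sigma_0\equiv1\pmod4$. By Lemma \ref{plane}, one of $\pm\sigma_0$ is a word in $U,U'$. Such words have diagonal entries congruent to $1$ modulo $4$, so the sign is $+$. Hence $\sigma\in\Gamma$.
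\end{remark}

\begin{thebibliography}{BDSS}

\bibitem[BDN]{BDN} J. Bajpai, D. Dona and M. Nitsche, \emph{Arithmetic monodromy in $\Sp(2n)$}, Groups Geom. Dyn. \textbf{20} (2026), 55--61.

\bibitem[BDSS]{BDSS} J. Bajpai, D. Dona, S. Singh and S. V. Singh, \emph{Symplectic hypergeometric groups of degree six}, J. Algebra \textbf{575} (2021), 256--273.

\bibitem[BMS]{BMS} H. Bass, J. Milnor and J.-P. Serre, \emph{Solution of the congruence subgroup problem for $\SL_n$ $(n\geq3)$ and $\Sp_{2n}$ $(n\geq2)$}, Publ. Math. IH\'ES \textbf{33} (1967), 59--137.

\bibitem[BH]{BH} F. Beukers and G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989), 325--354.

\bibitem[BT]{BT} C. Brav and H. Thomas, \emph{Thin monodromy in $\Sp(4)$}, Compos. Math. \textbf{150} (2014), 333--343.

\bibitem[E]{E} M. Eichler, \emph{Quadratische Formen und orthogonale Gruppen}, Springer, 1952.

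\bibitem[GHS]{GHS} V. Gritsenko, K. Hulek and G. K. Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra \textbf{322} (2009), 463--478.

\bibitem[Jan]{Jan} W. A. M. Janssen, \emph{Skew-symmetric vanishing lattices and their monodromy groups}, Math. Ann. \textbf{266} (1983), 115--133.

\bibitem[Lo]{Lo} E. Looijenga, \emph{Arithmetic representations of mapping class groups}, arXiv:2108.12791.

\bibitem[Ma]{Ma} S. Ma, \emph{Symplectic Eichler criterion}, arXiv:2508.12624.

\bibitem[S]{S} P. Sarnak, \emph{Notes on thin matrix groups}, in: Thin Groups and Superstrong Approximation, MSRI Publ. \textbf{61}, Cambridge Univ. Press, 2014, 343--362.

\bibitem[SV]{SV} S. Singh and T. N. Venkataramana, \emph{Arithmeticity of certain symplectic hypergeometric groups}, Duke Math. J. \textbf{163} (2014), 591--617.

\bibitem[T]{T} J. Tits, \emph{Syst\`emes g\'en\'erateurs de groupes de congruence}, C. R. Acad. Sci. Paris S\'er. A \textbf{283} (1976), 693--695.

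\bibitem[Ve]{Ve} T. N. Venkataramana, \emph{On Zariski dense subgroups of arithmetic groups}, J. Algebra \textbf{108} (1987), 325--339.

\end{thebibliography}

\end{document}
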